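\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\poi}{\mathsf{Poi}}
\newcommand{\reg}{\mathsf{TotRegret}_n}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Poisson empirical Bayes estimation:\\ How much of $g$-modeling is needed for optimal regret?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Poisson empirical Bayes estimation, $g$-modeling requires the fitted marginal distribution to be a Poisson mixture, while $f$-modeling does not. For priors with bounded $p$th moment, Shen and Wu showed that the former attains the minimax total regret $\tilde\Theta(n^{3/(2p+1)})$ and that the latter can miss it by a polynomial factor. They asked which properties of mixtures are responsible, and singled out monotonicity of the Bayes rule as a candidate.

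We answer this question with a sharp threshold. A shape constraint has \emph{order $s$} if each of its conditions involves at most $s+1$ marginal probabilities; monotonicity has order $2$. For every $s\ge1$ we give a convex constraint of order $s$ under which maximum likelihood has total regret
\[
\tilde\Theta\big(n^{\frac{3}{p+1+\min\{p,s\}}}\big),
\]
and we prove that no constraint of order $s$ gives it a better exponent. Moreover, order $s$ is enough to turn optimal density estimation into optimal regret if and only if $s\ge p$. In particular, monotonicity can replace $g$-modeling exactly when $p\le2$, and no finite order can replace it for all $p$. We also determine the regret exponent of the monotone empirical risk minimizer of Jana, Polyanskiy, Teh and Wu, which turns out to be suboptimal for every $p>1$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

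In the Poisson empirical Bayes (EB) model \cite{Rob56}, means $\theta_1,\dots,\theta_n$ are drawn independently from an unknown prior $G$ on $\R_+$, and one observes independent counts $Y_i\sim\poi(\theta_i)$. The counts have the marginal distribution $f_G(y)=\int\poi(y;\theta)\,G(d\theta)$, where $\poi(y;\theta)=e^{-\theta}\theta^y/y!$. Any nonnegative sequence $f$ defines a rule
\[
\theta_f(y)=(y+1)\frac{f(y+1)}{f(y)},
\]
and $\theta_G\equiv\theta_{f_G}$ is the posterior mean. The \emph{total regret} of an estimator $\hat\theta^n$ is the worst-case value of
\[
\E_G\|\hat\theta^n-\theta^n\|^2-n\,\E_G(\theta_G(Y_1)-\theta_1)^2
\]
over a class of priors. We write $\reg(\hat\theta^n;\cG_p)$ for this quantity over the moment class
\[
\cG_p=\Big\{G:\int\theta^p\,G(d\theta)\le1\Big\},\qquad p>1.
\]

Many EB methods estimate $f_G$ by some $\hat f$ and report $\theta_{\hat f}(Y_i)$. In Efron's terminology \cite{Efr14}, they come in two kinds:
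\begin{itemize}
\item In \emph{$f$-modeling}, $\hat f$ is unrestricted. The empirical distribution gives the Robbins estimator.
\item In \emph{$g$-modeling}, $\hat f$ is a Poisson mixture. Maximizing the likelihood over all mixtures gives the nonparametric maximum likelihood estimator (NPMLE).
\end{itemize}
For bounded or subexponential priors, both kinds achieve the optimal regret \cite{BGR13,PW21,JPW22}. Shen and Wu \cite{SW} showed that heavy tails separate them. Over $\cG_p$ the minimax total regret is $\tilde\Theta(n^{3/(2p+1)})$, and, after regularization, it is attained by every $g$-modeling method that estimates $f_G$ at the optimal Hellinger rate. The Robbins estimator has regret $\tilde\Omega(n^{3/(p+1)})$, and optimal truncation only improves this to $\tilde\Theta(n^{3/(p+2)})$.

Being a Poisson mixture amounts to an infinite system of inequalities, and these results do not say which of them matter. This is the closing question of \cite{SW}. The natural candidate, proposed there, is that $\theta_f$ be nondecreasing. Monotone EB rules have a long history \cite{Mar69,vH77,BGR13}. In the Gaussian model, Koenker and Mizera \cite{KM14} introduced maximum likelihood under this constraint as an alternative to the NPMLE; see \cite{DP25} on the gap between such rules and Bayes rules. Building on \cite{BZ22}, Jana, Polyanskiy, Teh and Wu \cite{JPTW23} proved that a monotone empirical risk minimizer (ERM) is optimal for light-tailed Poisson priors, and they too left heavy tails open. To our knowledge, the regret exponent over $\cG_p$ has not been determined for any of these procedures.

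\subsection{Optimality for $s\ge p$ and suboptimality for $s<p$}

We classify all shape constraints by their \emph{order}: a constraint has order $s$ if each of its conditions involves at most $s+1$ values of $f$. The conditions may be arbitrary, as long as every Poisson mixture satisfies them. In Section~\ref{sec:density} we define a particular convex constraint $\cF_s$ of each order $s\ge1$. The class $\cF_2$ expresses monotonicity, and $\cF_{2k}$ asks that the first $2k$ implied posterior moments pass the Hankel test. Our results are three-fold.
\begin{itemize}
\item Maximum likelihood over $\cF_s$, with no regularization, satisfies
\begin{equation}\label{eq:main}
\reg(\theta_{\hat f};\cG_p)=\tilde\Theta\big(n^{\frac{3}{p+1+p\wedge s}}\big).
\end{equation}
No other constraint of order $s$ gives the maximum likelihood estimator (MLE) a smaller exponent.
\item If $s\ge p$, then \emph{every} Hellinger rate-optimal estimator with values in $\cF_s$ has optimal regret, provided it does not give the observed counts extremely small probabilities. If $s<p$, this fails for \emph{every} constraint of order $s$.
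\item The monotone ERM has total regret $\tilde\Theta(n^{\frac2{p+1}\vee\frac3{p+3}})$, which is polynomially suboptimal for all $p>1$.
\end{itemize}
Thus the order of structure that a fit must share with Poisson mixtures equals the number of moments of the prior, rounded up. The three exponents $\frac3{p+1}$, $\frac3{p+2}$ and $\frac3{2p+1}$ of \cite{SW} are the values of the exponent in \eqref{eq:main} at $s=0$, $s=1$ and $s=\infty$. The table compares the exponents; the first row is a lower bound.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\hline
Method & Regret exponent & At $p=2$ & Optimal for\\
\hline
Robbins \cite{SW} & $\frac3{p+1}$ & $1$ & no $p$\\
MLE over $\cF_1$ & $\frac3{p+2}$ & $3/4$ & no $p$\\
Monotone ERM & $\frac2{p+1}\vee\frac3{p+3}$ & $2/3$ & no $p$\\
Monotone MLE ($\cF_2$) & $\frac3{2p+1}\vee\frac3{p+3}$ & $3/5$ & $p\le2$\\
MLE over $\cF_s$, $s\ge2$ & $\frac3{2p+1}\vee\frac3{p+s+1}$ & $3/5$ & $p\le s$\\
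NPMLE \cite{SW} & $\frac3{2p+1}$ & $3/5$ & all $p$\\
\hline
\end{tabular}
\end{center}

\subsection{Notation}

We write $N(y)=\#\{i:Y_i=y\}$, and call $y$ \emph{observed} if $N(y)>0$. For a set $I$, let $N(I)$ and $f(I)$ denote sums over $I$. Intervals of counts are understood to be intervals of integers. The squared Hellinger distance is $H^2(f,g)=\sum_y(\sqrt{f(y)}-\sqrt{g(y)})^2$, and $\Delta w(y)=w(y+1)-w(y)$.

Throughout, $p>1$ and $s$ are fixed and $n$ is large. The constants $c,C$, and those in $\lesssim$ and $\asymp$, depend only on $p$ and $s$. Both $a\lessapprox b$ and $a=\tilde O(b)$ mean $a\le C(\log n)^Cb$, and $\tilde\Omega,\tilde\Theta$ are defined accordingly. Finally,
\[
r=p\wedge s,\qquad \delta_n=n^{-2p/(2p+1)}.
\]
By \cite[Theorems 1 and 2]{SW}, the minimax squared Hellinger risk over $\cG_p$ is $\tilde\Theta(\delta_n)$.

\subsection{Organization}

Section~\ref{sec:density} introduces the constraints and treats density estimation. Section~\ref{sec:regret} states the regret bounds, and Section~\ref{sec:conclusion} lists what remains open. The proofs are in Sections~\ref{sec:pfdensity} and~\ref{sec:pfregret}.

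\section{Estimation of Poisson mixtures under shape constraints}\label{sec:density}

Let $\cS$ be the set of sequences $f:\Z_+\to\R_+$ with $\sum_yf(y)\le1$. Allowing mass less than one makes $\cS$ compact under pointwise convergence. A \emph{shape constraint of order $s\ge0$} is a set of the form
\[
\cF=\{f\in\cS:\ f|_T\in C_T\text{ for all }T\subset\Z_+\text{ with }|T|=s+1\}
\]
that contains every Poisson mixture. The sets $C_T\subset\R^T$ are otherwise arbitrary. They need not be convex, and the points of $T$ need not be consecutive.

For $s\ge1$, define $\cF_s\subset\cS$ as follows, with $m(y)=y!\,f(y)$.
\begin{itemize}
\item If $s=2k$ is even, $f\in\cF_s$ when the matrix $(m(y+i+j))_{0\le i,j\le k}$ is positive semidefinite for every $y$.
\item If $s$ is odd, $f\in\cF_s$ when for every $y$ there is a sub-probability measure $Q$ on $\R_+$ such that $f=f_Q$ on $\{y,\dots,y+s\}$.
\end{itemize}
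For a mixture, $m(y+j)/m(y)=\E[\theta^j\mid Y=y]$. Hence $\cF_s$ contains all sub-probability mixtures and is a shape constraint of order $s$. It is convex and compact; for odd $s$ this follows from vague compactness of sub-probability measures.

The class $\cF_2$ is defined by $m(y+1)^2\le m(y)m(y+2)$. Its members are either supported at $0$, or are positive with $\theta_f$ nondecreasing. The classes $\cF_{2k}$ decrease with $k$, and by Stieltjes' theorem their intersection is the set of sub-probability mixtures. Moment matrices are a classical tool for mixtures \cite{Lin89}.

An MLE over $\cF$ is any measurable choice of $\hat f\in\arg\max_{f\in\cF}\prod_if(Y_i)$. We call a density estimator \emph{stable} if
\begin{equation}\label{eq:stable}
\hat f(Y_i)\ge\big(n(Y_i+1)\big)^{-3}\quad\text{for all }i.
\end{equation}

\begin{theorem}\label{thm:density}
Let $s\ge1$, and let $\cF$ be a convex compact subset of $\cF_s$ that contains all Poisson mixtures. Every MLE $\hat f$ over $\cF$ is stable, and
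\[
\sup_{G\in\cG_p}\E_GH^2(\hat f,f_G)=\tilde O\big(n^{-\frac{p+r}{p+r+1}}\big).
\]
\end{theorem}

For $s\ge p$ this is the minimax rate. For $s<p$ and $\cF=\cF_s$ it cannot be improved beyond logarithmic factors, by Theorem~\ref{thm:negative}(a). Taking $\cF$ to be the sub-probability mixtures covers the NPMLE.

The proof uses the fact that, for $f\in\cF_s$, the likelihood ratio $f/\poi(\cdot\,;a)$ obeys a \emph{one-sided} bound on its $s$th difference near $a$. On windows of length about $\sqrt a$, this makes $\cF_s$ behave like a class of smoothness $s$, much as for $k$-monotone densities \cite{GW09}. Windows of this length also appear in \cite{SW}, where they are used for moment matching. That technique is unavailable here, because $f$ has no mixing distribution.

\section{Regret bounds}\label{sec:regret}

\subsection{Preliminary}

All our estimators have the form $\hat\theta_i=\hat\theta(Y_i)$, where the rule $\hat\theta(\cdot)$ is fitted to the full sample. Since $\E_G[\theta_i\mid Y^n]=\theta_G(Y_i)$, the regret at $G$ equals
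\begin{equation}\label{eq:regret}
\E_G\sum_yN(y)\,e(y),\qquad e(y)=\big(\hat\theta(y)-\theta_G(y)\big)^2,
\end{equation}
where the sum runs over observed $y$. We use one lower bound from the literature: by \cite[Theorem 3]{SW} and \cite[Lemma 5]{PW21}, every estimator satisfies
\begin{equation}\label{eq:minimax}
\reg(\hat\theta^n;\cG_p)\gtrsim n^{\frac3{2p+1}}(\log n)^{-11}.
\end{equation}

\subsection{Positive results on constraints of order $s$}

\begin{theorem}\label{thm:recipe}
Let $s\ge1$ and $\delta\in[\delta_n,1]$. Let $\hat f$ be any stable estimator with values in $\cF_s$ such that $\sup_{G\in\cG_p}\E_GH^2(\hat f,f_G)\le\delta$. Then
\[
\reg(\theta_{\hat f};\cG_p)=\tilde O\big(n\,\delta^{1-\frac2{p+r}}\big).
\]
In particular, if $s\ge p$ and $\delta=\tilde O(\delta_n)$, the regret is $\tilde O(n^{3/(2p+1)})$.
\end{theorem}

Theorems~\ref{thm:density} and~\ref{thm:recipe} together give the upper bound in \eqref{eq:main}.

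\begin{corollary}\label{cor:mle}
The MLE of Theorem~\ref{thm:density} satisfies $\reg(\theta_{\hat f};\cG_p)=\tilde O(n^{3/(p+r+1)})$.
\end{corollary}

Since the even classes are nested, the MLE over $\cF_{2k_n}$ is optimal for all $p>1$ at once whenever $k_n\to\infty$, however slowly.

\begin{remark}
Stability is easy to enforce. Let $g_0$ be the mixture whose prior has density $(1+\theta)^{-2}$, so that $g_0(y)\gtrsim(y+1)^{-2}$. Then $(1-\frac1n)\hat f+\frac1ng_0$ is stable, stays in $\cF_s$, and is within $O(1/n)$ of $\hat f$ in squared Hellinger distance.

Some such condition is needed even for $g$-modeling, which settles the question on regularization in \cite[Section 3.3]{SW}; a Gaussian counterpart is in \cite{CW26}. Indeed, take the NPMLE $\hat G$ and move its mass above $t=n^{2/(2p+1)}$ to $t$. The mass moved is $\lesssim f_{\hat G}([t/2,\infty))\lesssim H^2(f_{\hat G},f_G)+t^{-p}$, so Hellinger optimality is preserved. But the new rule never exceeds $t$. Under the prior with mass $(2t)^{-p}$ at $2t$ and the rest at $0$, its regret is $\gtrsim nt^{2-p}=n^{5/(2p+1)}$.
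\end{remark}

Theorem~\ref{thm:recipe} extends the general recipe of \cite[Theorem 4]{SW} from mixtures to $\cF_s$. That result follows Jiang and Zhang \cite{JZ09} in running a recursion through about $\log n$ orders of differences, which is impossible in $\cF_s$. The Gaussian alternative in \cite{CW26} uses polynomial approximation of growing degree. Our proof uses a local interpolation inequality of fixed order, with a bandwidth chosen separately in each window.

\subsection{Negative results on all constraints of order $s$}

\begin{theorem}\label{thm:negative}
Let $\cF$ be any shape constraint of order $s\ge0$.
\begin{enumerate}
\item[(a)] Every MLE $\hat f$ over $\cF$ satisfies
\[
\reg(\theta_{\hat f};\cG_p)\gtrsim\Big(\frac n{\log n}\Big)^{\frac3{p+s+1}},\qquad
\sup_{G\in\cG_p}\E_GH^2(\hat f,f_G)\gtrsim\frac1n\Big(\frac n{\log n}\Big)^{\frac1{p+s+1}}.
\]
\item[(b)] There is a stable estimator $\hat f$ with values in $\cF$ such that
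\[
\sup_{G\in\cG_p}\E_GH^2(\hat f,f_G)=\tilde O(\delta_n),\qquad
\reg(\theta_{\hat f};\cG_p)\gtrsim n\,\delta_n^{1-\frac2{p+s}}.
\]
\item[(c)] Let $\cF^*$ be the set of positive probability mass functions $f\in\cF$ with $\sum_yy^pf(y)\le C$, for a suitable constant $C$. Every rule $\hat\theta(\cdot)$ based on $n$ independent draws from $f$ satisfies
\[
\sup_{f\in\cF^*}\ n\,\E_f\sum_yf(y)\big(\hat\theta(y)-\theta_f(y)\big)^2\gtrsim n^{\frac3{p+s+1}}.
\]
\end{enumerate}
\end{theorem}

Each of the three regret bounds exceeds $n^{3/(2p+1)}$ by a polynomial factor exactly when $p>s$. A few remarks are in order:
\begin{itemize}
\item Part (a), Corollary~\ref{cor:mle} and \eqref{eq:minimax} prove \eqref{eq:main}.
\item Part (b) matches Theorem~\ref{thm:recipe} at $\delta=\delta_n$ when $p\ge s$.
\item The priors in (a) and (b) are genuine, so misspecification plays no role there. Part (c) covers all estimators: no guarantee that uses only order-$s$ properties of the true marginal and its $p$th moment can improve the exponent.
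\end{itemize}

The gap can be much larger for priors spread over a long interval. Suppose $n^{c}\le A\le c(n/\log n)^{1/(s+1)}$ and $G$ is uniform on $[0,A]$. By Proposition~\ref{prop:inactive} below, the MLE under any constraint of order $s$ has regret $\gtrsim A^3$. The NPMLE has regret at most $A^{3/2}n^{o(1)}$, by \cite[Theorem 5]{SW} with $M_p=A^p$ and $p$ arbitrarily large.

\subsection{Negative results on the monotone ERM}

The estimator of \cite{JPTW23} is
\[
\hat\theta^{\mathsf{ERM}}\in\arg\min_{\vartheta\text{ nondecreasing}}\ \sum_y\big[N(y)\vartheta(y)^2-2(y+1)N(y+1)\vartheta(y)\big].
\]
A minimizer exists by \cite[Lemma 1]{JPTW23}.

\begin{theorem}\label{thm:erm}
For every $p>1$,
\[
\reg(\hat\theta^{\mathsf{ERM}};\cG_p)=\tilde\Theta\big(n^{\frac2{p+1}}+n^{\frac3{p+3}}\big).
\]
\end{theorem}

Since $\frac2{p+1}>\frac3{2p+1}$, the ERM is never rate-optimal over a moment class. For $p\le2$ the monotone MLE is optimal under the same constraint, so the choice of objective matters. The reason is that the ERM objective telescopes. The breakpoints of the ERM are dictated by local minima of single counts, and its noise is not averaged across neighboring counts.

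\section{Concluding remarks}\label{sec:conclusion}

Over $\cG_p$, the advantage of $g$-modeling is fully explained by inequalities among $\lceil p\rceil+1$ consecutive probabilities, and cannot be explained by inequalities among fewer probabilities. We have not optimized logarithmic factors. Our results concern the univariate Poisson model. We expect similar hierarchies in the Gaussian and multivariate models, but we do not prove this here. It would also be useful to know whether the monotone MLE can be computed as quickly as the monotone ERM.

\section{Proofs for Section~\ref{sec:density}}\label{sec:pfdensity}

Fix $G\in\cG_p$ and write $g=f_G$. Since $\E[Y^p\mid\theta]\lesssim\theta+\theta^p$, we have $g([t,\infty))\lesssim t^{-p}$. Put $L=100\log n$.

\subsection{Local structure of $\cF_s$}

The first lemma is a version of the bounds on Bayes rules in \cite[Lemma A.1]{JZ09} and \cite{SW}. Its first claim needs only monotonicity.

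\begin{lemma}\label{lem:rule}
If $f\in\cF_s$ with $s\ge1$, and $f(y)>0$, then
\[
\big(\sqrt{\theta_f(y)}-\sqrt y\big)^2\le\log\frac1{f(y)}.
\]
If $f=f_Q$ for a sub-probability measure $Q$, $y\ge L$ and $f(y)\ge e^{-2L}$, then $\E_Q[|\theta-y|^j\mid Y=y]\le C_j(yL)^{j/2}$ for every $j\ge1$.
\end{lemma}

\begin{proof}
From $y!\ge(y/e)^y$ and $\log x\le2(\sqrt x-1)$ we get
\begin{equation}\label{eq:poi}
\poi(y;a)\le\exp\big(-(\sqrt a-\sqrt y)^2\big).
\end{equation}
For the first claim we may assume $f\in\cF_2$, after replacing $f$ by a matching mixture if $s$ is odd. The case of $f$ supported at $0$ is trivial. Otherwise put $a=\theta_f(y)$. Log-convexity gives $m(z)\ge m(y)a^{z-y}$ for all $z$. Dividing by $z!$ and summing gives $1\ge f(y)/\poi(y;a)$, and \eqref{eq:poi} applies.

For the second claim, let $X=|\sqrt\theta-\sqrt y|$. By \eqref{eq:poi}, $\E_Q[e^{X^2}\mid Y=y]\le1/f(y)\le e^{2L}$. Hence $\E_Q[X^j\mid Y=y]\le C_jL^{j/2}$. Now use $|\theta-y|\le2\sqrt yX+X^2$.
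\end{proof}

Fix a small constant $c_0=c_0(s)$ and let $y_0=\lceil L/c_0^2\rceil$. Partition $[y_0,\infty)$ into consecutive \emph{blocks}
\[
I=[a,a+\ell),\qquad\ell=\lfloor c_0\sqrt{a/L}\rfloor\ge1,
\]
and put $I^+=[a-4s\ell,a+4s\ell]\subset[a/2,2a]$. Each integer lies in $O(1)$ of the sets $I^+$, and $\tilde O(\sqrt T)$ blocks start in $[T,2T]$. When a block is under discussion, $a$ and $\ell$ denote its left end and its length.

\begin{lemma}\label{lem:block}
Let $f\in\cF_s$ with $\max_{I^+}f\ge e^{-L}$, and put $u=f/\poi(\cdot\,;a)$. Then, on $I^+$,
\[
f\asymp f(a),\qquad u\asymp u(a),\qquad|\Delta u|\lesssim\frac{u(a)}\ell,\qquad\Delta^su\ge-C\frac{u(a)}{\ell^s}.
\]
If $f$ is a Poisson mixture, then also $|\Delta^su|\lesssim u(a)\ell^{-s}$.
\end{lemma}

\begin{proof}
Suppose $y\in I^+$ and $f(y)\ge e^{-2L}$. Lemma~\ref{lem:rule} gives $\theta_f(y)=y(1+O(\sqrt{L/a}))$, so $f(y+1)/f(y)=1+O(\sqrt{L/a})$. We also have
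\[
f(y-1)/f(y)=y/\theta_f(y-1)\ge1-O(\sqrt{L/a}).
\]
To see this, apply the inequality $\theta(y-1)\le\theta(y)$ and Lemma~\ref{lem:rule} to $f$ itself if $s$ is even, and to a mixture matching $f$ on $\{y-1,y\}$ if $s$ is odd. The constants here are absolute.

Crossing $I^+$ takes at most $8sc_0\sqrt{a/L}$ steps. For small $c_0$, starting from a point where $f\ge e^{-L}$, we conclude that $f\ge e^{-L}/2$ on all of $I^+$. The ratio bound therefore holds throughout $I^+$, and $f\asymp f(a)$. Since $u(y+1)/u(y)=\theta_f(y)/a=1+O(\sqrt{L/a})$, the bounds on $u$ and $\Delta u$ follow. Finally,
\[
\Delta^su(y)=\frac{u(y)}{a^s}\sum_{j=0}^s\binom sj(-a)^{s-j}\frac{m(y+j)}{m(y)}.
\]
If $s=2k$, the sum is the Hankel quadratic form at the coefficients of $(x-a)^k$, divided by $m(y)$, so it is nonnegative. If $f$ agrees with some $f_Q$ on $[y,y+s]$, the sum equals $\E_Q[(\theta-a)^s\mid Y=y]$. By Lemma~\ref{lem:rule} this is $O((aL)^{s/2})=O((a/\ell)^s)$.
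\end{proof}

We next turn one-sided bounds into two-sided ones. Recall Newton's formula: the polynomial $P(i)=\sum_{j<s}\binom ij\Delta^jw(y)$ satisfies
\begin{equation}\label{eq:newton}
|w(y+i)-P(i)|\le i^{s-1}\sum_{j=0}^{i-s}|\Delta^sw(y+j)|,\qquad i\ge0.
\end{equation}

\begin{lemma}\label{lem:onesided}
Let $h\ge1$ be an integer and $\kappa\ge0$. Suppose $\Delta^sw\ge-\kappa$ on $[y-h,y+(s+1)h]$, and let $\bar w$ be the average of $|w|$ over $W_y=[y-h,y+(2s+1)h]$. Then
\[
\sum_{z=y}^{y+sh}|\Delta^sw(z)|\lesssim h^{1-s}\bar w+h\kappa.
\]
If $s\ge2$, then also $|w(y)|+h|\Delta w(y)|\lesssim\bar w+h^s\kappa$.
\end{lemma}

\begin{proof}
Take a smooth $\chi\ge0$ that is supported in $[-1,s+1]$ and equals $1$ on $[0,s]$. Put $b(z)=\chi((z-y)/h)$. The $s$th differences of $b$ are $O(h^{-s})$, so summing by parts $s$ times gives
\[
\sum_zb(z)\big(\Delta^sw(z)+\kappa\big)\lesssim h^{1-s}\bar w+h\kappa.
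\]
All terms on the left are nonnegative, which proves the first claim.

By \eqref{eq:newton}, the average of $|P|$ over $\{0,\dots,sh\}$ is then $\lesssim\bar w+h^s\kappa$. On polynomials $Q$ of degree less than $s$, the average of $|Q(i/h)|$ over $0\le i\le sh$ is a norm for each $h$. These norms converge to a norm as $h\to\infty$, so they are equivalent uniformly in $h$. Hence $|P(0)|+h|P(1)-P(0)|\lesssim\bar w+h^s\kappa$. For $s\ge2$, we have $P(0)=w(y)$ and $P(1)=w(y+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:density}}

\subsubsection{A local entropy bound}

Let $\psi_f=(f-g)/(f+g)\in[-1,1]$, with $0/0=0$. The following lemma uses free-knot approximation in the manner of \cite{BS67}.

\begin{lemma}\label{lem:entropy}
Let $I$ be a block with $a\le n$ and $ng(I)\ge1$. For $\eta\in[1/n,1]$, the set $\{\psi_f|_I:f\in\cF_s\}$ has an $\eta$-net in sup norm of log-cardinality $\tilde O(\eta^{-1/s})$.
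\end{lemma}

\begin{proof}
By Lemma~\ref{lem:block}, $g\gtrsim n^{-2}$ on $I$. If $\max_{I^+}f<e^{-L}$, then $\psi_f$ is within $1/n$ of $-1$ on $I$. Otherwise $w=u/u(a)\asymp1$ on $I^+$, and Lemmas~\ref{lem:block} and~\ref{lem:onesided} with $h=\ell$ give $\sum_I|\Delta^sw|\lesssim\ell^{1-s}$.

Let $K=\lceil\eta^{-1/s}\rceil$. Cut $I$ greedily into $O(K)$ intervals of diameter at most $\ell/K$, so that the sum of $|\Delta^sw|$ over each interval without its last point is $O(\ell^{1-s}/K)$. By \eqref{eq:newton}, on each interval $w$ is within $O(K^{-s})=O(\eta)$ of a polynomial of degree less than $s$.

There are $n^{O(K)}$ choices of cut points. On each interval the polynomials range over a bounded subset of a normed space of dimension at most $s$, which has an $\eta$-net of size $(C/\eta)^s$. The number $\log u(a)$ ranges over an interval of length $O(L)$, which we discretize with mesh $\eta$. Since $\psi_f=\tanh(\frac12\log(f/g))$ is a Lipschitz function of $\log u(a)$ and of $w\asymp1$, we obtain an $O(\eta)$-net of log-cardinality $O(KL)$. Running the argument with a small multiple of $\eta$ proves the claim.
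\end{proof}

\subsubsection{Completing the proof}

\emph{Stability.} We argue as in \cite{JZ09,SW}. Since $\cF$ is convex and contains $\poi(\cdot\,;y)$, first-order optimality gives $\sum_i\poi(Y_i;y)/\hat f(Y_i)\le n$. For observed $y$ this yields $\hat f(y)\ge\poi(y;y)/n\gtrsim1/(n\sqrt{y+1})$, which implies \eqref{eq:stable}.

\emph{Basic inequality.} We combine the midpoint device for convex models \cite{vdG96} with an offset process \cite{LRS15}. Put $\nu(\psi)=\sum_y(N(y)-ng(y))\psi(y)$ and $\|\psi\|^2=n\sum_yg(y)\psi(y)^2$. For a set $I$, let
\[
Z_I=\sup_{f\in\cF_s}\Big\{\nu(\psi_f1_I)-\tfrac14\|\psi_f1_I\|^2\Big\}.
\]
Let $D=\sum_y(\hat f-g)^2/(\hat f+g)$ and $\psi=\psi_{\hat f}$. Then $\sum g\psi\le-D/2$, $\|\psi\|^2\le nD$ and $H^2(\hat f,g)\le D$. As $(\hat f+g)/2\in\cF$,
\[
0\le\sum_yN\log\frac{2\hat f}{\hat f+g}\le\sum_yN\psi\le\nu(\psi)-\frac{nD}2.
\]
Therefore $nH^2(\hat f,g)\le4\sum_IZ_I$ for any partition of $\Z_+$.

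\emph{One block.} Let $\mu=ng(I)$. Clearly $\E Z_I\le2\mu$. Completing the square gives $Z_I\le\sum_I(N-ng)^2/(ng)$, so $\E Z_I\le|I|$. We claim that every block with $a\le n$ satisfies
\begin{equation}\label{eq:ZI}
\E Z_I\lessapprox\mu^{1/(2s+1)}.
\end{equation}
We may assume $\mu\ge1$. Whenever $|\lambda\psi|\le1$, we have $\E e^{\lambda\nu(\psi)}\le e^{\lambda^2\|\psi\|^2}$. Hence, for $M\ge2$ functions supported on $I$ and bounded by $b$,
\[
\E\max\nu(\psi)\lesssim b\big(\sqrt{\mu\log M}+\log M\big),
\]
and if $b\le1$, then $\E\max\{\nu(\psi)-\|\psi\|^2/8\}\le8\log M$.

Take the nets of Lemma~\ref{lem:entropy} at radii $\eta_j=2^{-j}\eta_0$, where $\eta_0=\mu^{-s/(2s+1)}$, and stop at $\eta_J\in[1/n,2/n]$. Approximate $\psi_f1_I$ by $\psi^{(j)}$ in the $j$th net. Then $\|\psi_f1_I\|^2\ge\frac12\|\psi^{(0)}\|^2-\mu\eta_0^2$ and $|\nu(\psi_f1_I-\psi^{(J)})|\le4$. Apply the second maximal inequality to $\psi^{(0)}$, and the first to the increments $\psi^{(j)}-\psi^{(j-1)}$. This gives
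\[
\E Z_I\lessapprox\eta_0^{-1/s}+\mu\eta_0^2+\sum_{j=1}^J\big(\sqrt\mu\,\eta_j^{1-\frac1{2s}}+\eta_j^{1-\frac1s}\big)+1\lessapprox\mu^{\frac1{2s+1}},
\]
which is \eqref{eq:ZI}.

\emph{Summation.} Let $t=n^{2/(2p+1)}$. The set $[0,y_0)$ contributes $O(L)$. The blocks that start beyond $t$ contribute $O(nt^{-p})=O(n^{1/(2p+1)})$. For $T\le t$, by \eqref{eq:ZI} and H\"older's inequality, the remaining blocks that start in $[T,2T]$ contribute
\[
\lessapprox\min\Big\{T,\ T^{\frac s{2s+1}}(nT^{-p})^{\frac1{2s+1}}\Big\}.
\]
If $p\le s$, the second term is nondecreasing in $T$ and equals $n^{1/(2p+1)}$ at $T=t$. If $p>s$, it is decreasing, and the two terms meet at $T=n^{1/(p+s+1)}$. Summing over dyadic $T$ gives $n\E H^2(\hat f,g)\lessapprox n^{1/(p+r+1)}$. \qed

\section{Proofs for Section~\ref{sec:regret}}\label{sec:pfregret}

\subsection{Proof of Theorem~\ref{thm:recipe}}

\subsubsection{Reduction to a typical event}

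Let $\Omega$ be the event on which the following two statements hold:
\begin{itemize}
\item $|N(J)-ng(J)|\le\sqrt{ng(J)L}+L$ for every interval $J\subset[0,4n]$;
\item no $y\le4n$ with $g(y)<e^{-L}$ is observed.
\end{itemize}
By Bernstein's inequality and a union bound, $\Prob(\Omega^c)\lesssim n^{-10}$.

\begin{lemma}\label{lem:reduce}
Suppose a rule satisfies
\begin{equation}\label{eq:crude}
|\hat\theta(y)-y|\lesssim\sqrt{y+1}\,\log\big(n(y+1)\big)\quad\text{at every observed }y.
\end{equation}
Then $e(y)\lessapprox y+1$ on $\Omega$ for all observed $y\le4n$. Moreover, for $1\le t\le n$ and any event $\Omega'$ of probability $1-O(n^{-10})$,
\[
\E\sum_yN(y)e(y)\le\E\Big[1_{\Omega'}\sum_{y\le t}N(y)e(y)\Big]+\tilde O(nt^{1-p}+1).
\]
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:rule} to $g$ gives $e(y)\lesssim(y+1)\log^2(n(y+1)/g(y))$ at observed $y$. This proves the first claim. Since $x\log^2(1/x)\lesssim\sqrt x$ on $(0,1]$, the points with $g(y)<(n(y+1))^{-10}$ contribute $O(1)$ to the expectation. At the other points, $e(y)\lesssim(y+1)\log^2(n(y+1))$. Those beyond $t$ contribute $\tilde O(nt^{1-p})$, by a dyadic decomposition and $p>1$. Those below $t$ contribute $\tilde O(n^2\cdot n^{-10})$ outside $\Omega'$.
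\end{proof}

By stability and Lemma~\ref{lem:rule}, the rule $\theta_{\hat f}$ satisfies \eqref{eq:crude}. From now on we work on $\Omega$, and we write $f=\hat f$ and $d=(\sqrt f-\sqrt g)^2$.

\subsubsection{A pointwise bound}

For observed $y\le4n$, the numbers $\rho_f=\sqrt{f(y+1)/f(y)}$ and $\rho_g=\sqrt{g(y+1)/g(y)}$ are $\tilde O(1)$ by Lemma~\ref{lem:rule}. We have $e(y)=(y+1)^2(\rho_f+\rho_g)^2(\rho_f-\rho_g)^2$ and
\[
\sqrt{g(y)}\,(\rho_g-\rho_f)=\big(\sqrt{g(y+1)}-\sqrt{f(y+1)}\big)+\rho_f\big(\sqrt{f(y)}-\sqrt{g(y)}\big).
\]
Since $N(y)\lesssim ng(y)+L$, it follows that
\begin{equation}\label{eq:pointwise}
N(y)e(y)\lessapprox(y+1)^2\,n\big(d(y)+d(y+1)\big)+(y+1).
\end{equation}
The last term can be dropped when $ng(y)\gtrsim1$.

\subsubsection{A bound on each block}

\begin{proposition}\label{prop:block}
For a block $I$ with $a\le n$, put $\mu=ng(I)$ and $D=n\sum_{I^+}d$. On $\Omega$,
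\[
\sum_{y\in I}N(y)e(y)\lessapprox a\big(1+\mu^{1/s}D^{1-1/s}\big).
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:reduce} bounds the left side by $\tilde O(a(1+\mu))$. This suffices if $s=1$, if $\mu\le1$, or if $D\ge\mu/4$. Assume that none of these holds.

Lemma~\ref{lem:block} applies to $g$ and gives $ng\asymp\mu/\ell$ on $I^+$. As $D<\mu/4$, some $y\in I$ has $d(y)<g(y)/4$, and so $f(y)\asymp g(y)$. Hence Lemma~\ref{lem:block} also applies to $f$, and $f\asymp g$ on $I^+$. Put
\[
u=f/\poi(\cdot\,;a),\qquad v=g/\poi(\cdot\,;a),\qquad w=(u-v)/v(a).
\]
Then $\Delta^sw\ge-C\ell^{-s}$ on $I^+$. Also $w^2\lesssim d/g$ there, so $\sum_{I^+}w^2\lesssim D\ell/\mu$. For $y\in I$,
\[
|\theta_f(y)-\theta_G(y)|=a\Big|\frac{\Delta u(y)}{u(y)}-\frac{\Delta v(y)}{v(y)}\Big|\lesssim a\Big(|\Delta w(y)|+\frac{|w(y)|}\ell\Big).
\]
For any integer $1\le h\le\ell$, Lemma~\ref{lem:onesided} and the Cauchy--Schwarz inequality therefore give
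\[
e(y)\lesssim\frac{a^2}{h^2}\Big(\frac1h\sum_{z\in W_y}w(z)^2+\Big(\frac h\ell\Big)^{2s}\Big).
\]
Write $\tau=h/\ell$ and suppose $\tau\mu\ge1$. On $\Omega$, every interval of length $O(h)$ in $I$ then holds $\tilde O(\tau\mu)$ observations. Multiply the last display by $N(y)$, sum over $I$, and exchange the sums. Using $a^2/\ell^2\lessapprox a$, we get
\begin{equation}\label{eq:biasvar}
\sum_IN(y)e(y)\lessapprox a\big(\tau^{-2}D+\mu\tau^{2s-2}\big).
\end{equation}

Let $\tau_*=(D/\mu)^{1/(2s)}\vee\mu^{-1}\le1$. If $\tau_*\ell\ge1$, take $h=\lceil\tau_*\ell\rceil$. The bracket in \eqref{eq:biasvar} is then $\lesssim\mu^{1/s}D^{1-1/s}+\mu^{3-2s}$, and $\mu^{3-2s}\le1$. If $\tau_*\ell<1$, then $\mu>\ell$, so $ng\gtrsim1$ on $I$. In this case \eqref{eq:pointwise} gives the bound
\[
a^2D\lessapprox a\ell^2D\le a\tau_*^{-2}D\le a\mu^{1/s}D^{1-1/s}.\qedhere
\]
\end{proof}

\subsubsection{Completing the proof}

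Put $t_1=\delta^{-1/(p+r)}$ and $t_2=\delta^{-1/p}$, so that $t_1\le t_2\le n$. Let $R=n\delta^{1-2/(p+r)}\ge1$ be the target. We apply Lemma~\ref{lem:reduce} with $t=t_2$. Its remainder is $\tilde O(R)$, because $nt_2^{1-p}=n\delta^{1-1/p}\le R$.

By \eqref{eq:pointwise}, the points $y\le2t_1+y_0$ contribute $\tilde O(t_1^2(n\delta+1))=\tilde O(R)$ in expectation. For $t_1\le T\le t_2$, we sum Proposition~\ref{prop:block} over the blocks that start in $[T,2T]\cap[0,t_2]$. By the inequalities of H\"older and Jensen, they contribute
\[
\lessapprox T^{3/2}+T(nT^{-p})^{1/s}(n\delta)^{1-1/s}=T^{3/2}+n\delta^{1-1/s}T^{1-p/s}.
\]
The first term is at most $t_2^{3/2}\le n\delta^{1-1/p}$, because $\delta\ge\delta_n$. The second is largest at $T=t_2$ if $p\le s$, and at $T=t_1$ if $p>s$. In both cases its largest value is $R$. Summing over dyadic $T$ finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:negative}}

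\subsubsection{Perturbations that no constraint of order $s$ can detect}

For a large integer $A$ and $\eps\in(0,1]$, let
\[
G=G_{A,\eps}=(1-\eps)\delta_0+\eps\,\mathrm{Unif}[0,A],
\]
where $\delta_0$ is the point mass at $0$. This prior lies in $\cG_p$ when $\eps=A^{-p}$. For $y\ge1$,
\begin{equation}\label{eq:flat}
g(y)=\frac\eps A\,\Prob(\poi(A)>y).
\end{equation}
Thus $g\asymp\eps/A$ on $J=[1,A]$. For $1\le y\le3A/4$ we have $g(y)=\frac\eps A(1-O(e^{-cA}))$.

\begin{lemma}\label{lem:box}
There is $c_1\in(0,1/4]$ such that the following holds for all large $A$. Suppose $\phi=g$ outside $J$, and $|\phi-g|\le c_1\eps A^{-1-s/2}$ on $J$. Then on every set $T$ of $s+1$ points, $\phi$ agrees with a Poisson mixture. In particular, if $\phi\in\cS$, then $\phi$ belongs to every shape constraint of order $s$.
\end{lemma}

\begin{proof}
It suffices to find a function $q$ on $[0,A]$ with $|q|\le1$, $\int q=0$, and
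\[
\int q(\theta)\poi(y;\theta)\,d\theta=\frac A\eps(\phi-g)(y),\qquad y\in T.
\]
Then $G+\frac\eps Aq(\theta)d\theta$ is the required prior. By the Hahn--Banach theorem in $L^1[0,A]$, such a $q$ exists for small $c_1$ once we show that every function $Q=\kappa+\sum_{z\in T}\alpha_z\poi(z;\cdot)$ satisfies
\begin{equation}\label{eq:dual}
|\alpha_y|\lesssim A^{s/2}\|Q\|_{L^1[0,A]},\qquad y\in T\cap J.
\end{equation}
This is a Tur\'an-type inequality for exponential sums in $\log\theta$. We prove it by annihilating the unwanted terms with dilations.

\emph{Step 1: the constant term.} Let $\tau=1/A$, and define
\[
\beta(x)=\sum_k\beta_kx^k=\prod_{z\in T}\frac{x-e^{\tau z}}{1+e^{\tau z}},\qquad\text{so that}\quad\sum_k|\beta_k|\le1.
\]
For $\theta\in[0,A/2]$, put
\[
\mathcal DQ(\theta)=\sum_k\beta_k\exp(\theta e^{k\tau}-\theta)\,Q(\theta e^{k\tau}).
\]
The exponential factors are $O(1)$, so $\int_0^{A/2}|\mathcal DQ|\lesssim\|Q\|_{L^1}$. For $z\in T$, the operator $\mathcal D$ maps $\poi(z;\cdot)$ to $\beta(e^{\tau z})\poi(z;\cdot)=0$. Since $\theta(e^{k\tau}-1)=k\tau\theta+O(1/A)$, we obtain
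\[
\mathcal DQ(\theta)=\kappa\big(\beta(e^{\tau\theta})+O(1/A)\big),\qquad|\beta(e^{\tau\theta})|\ge\prod_{z\in T}\tanh\frac{\tau|\theta-z|}2.
\]
The points of $[0,A/2]$ at distance at least $A/(8(s+1))$ from $T$ have measure at least $A/4$, and on them the product is $\gtrsim1$. Hence $A|\kappa|\lesssim\|Q\|_{L^1}$. So $\|Q-\kappa\|_{L^1}\lesssim\|Q\|_{L^1}$, and we may assume $\kappa=0$.

\emph{Step 2: the coefficient $\alpha_y$.} Now let $\tau=1/(8(s+1)\sqrt A)$ and
\[
\beta(x)=\sum_k\beta_kx^k=\prod_{z\in T\setminus\{y\}}\frac{x-e^{\tau(z-y)}}{1+e^{\tau(z-y)}}.
\]
The ratio $Q(\theta)/\poi(y;\theta)$ equals $\alpha_y$ plus a combination of the powers $\theta^{z-y}$ with $z\ne y$. Therefore
\[
\sum_k\beta_k\frac{Q(\theta e^{k\tau})}{\poi(y;\theta e^{k\tau})}=\alpha_y\beta(1),\qquad|\beta(1)|=\prod_{z\ne y}\tanh\frac{\tau|z-y|}2\gtrsim\tau^s.
\]
For $\theta\in[y-\sqrt y/2,\,y-\sqrt y/4]$ and $k\le s$, the point $\theta e^{k\tau}$ lies in $[y-\sqrt y/2,\,y]\subset[0,A]$. On that interval $\poi(y;\cdot)\gtrsim y^{-1/2}$. Averaging over these $\theta$ gives $\tau^s|\alpha_y|\lesssim\|Q\|_{L^1}$, which is \eqref{eq:dual}.
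\end{proof}

\subsubsection{Proof of part (a)}

We show that when the sampling noise fits within the perturbations of Lemma~\ref{lem:box}, the MLE is forced to reproduce it.

\begin{proposition}\label{prop:inactive}
Let $\lambda=n\eps/A$. Suppose $A\ge(\log n)^4$ and $\lambda\ge CA^s\log n$ for a large constant $C$. Under $G_{A,\eps}$, every MLE $\hat f$ over a shape constraint of order $s$ has regret $\gtrsim A^3$, and $n\E H^2(\hat f,g)\gtrsim A$.
\end{proposition}

Part (a) follows by taking $\eps=A^{-p}$ and $A=\lfloor c(n/\log n)^{1/(p+s+1)}\rfloor$.

\begin{proof}
Let $\hat p=N/n$. Define the probability mass function $\phi$ to be $g$ outside $J$, and $\hat p\cdot g(J)/\hat p(J)$ on $J$. By Bernstein's inequality, with probability $1-o(1)$,
\[
\max_J|\hat p/g-1|\lesssim\sqrt{(\log n)/\lambda}.
\]
On this event Lemma~\ref{lem:box} gives $\phi\in\cF$. Hence, with $\mathrm{KL}(\hat p\|f)=\sum\hat p\log(\hat p/f)$,
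\[
H^2(\hat p,\hat f)\le\mathrm{KL}(\hat p\|\hat f)\le\mathrm{KL}(\hat p\|\phi).
\]
The right side is the divergence between $\hat p$ and $g$ after $J$ is merged into one cell. By Jensen's inequality, a cell of probability $\pi$ adds at most
\[
\pi\log\big(1+1/(n\pi)\big)\le\min\{1/n,\sqrt{\pi/n}\}
\]
to its expectation. For $y>A$, \eqref{eq:flat} and the Chernoff bound give $g(y)\le A^{-1}e^{-(\sqrt y-\sqrt A)^2}$. Splitting at $\sqrt y=\sqrt A+2\sqrt{\log n}$ shows that the expectation is $O(\sqrt{A\log n}/n)$. So, with probability $1-o(1)$, we have $nH^2(\hat p,\hat f)\le A^{2/3}$. In terms of $U=\sqrt{\hat f/g}$ and $V=\sqrt{\hat p/g}$, this gives
\begin{equation}\label{eq:close}
\lambda\sum_{y\in J}\big(U(y)-V(y)\big)^2\lesssim A^{2/3}.
\end{equation}

Uniformly over $y\in[A/4,A/2]$, the variables $2\sqrt\lambda(V(y)-1)$ and $2\sqrt\lambda(V(y+1)-1)$ converge jointly to independent standard normals. So each such $y$ satisfies $|\Delta V(y)|\ge0.1/\sqrt\lambda$ with probability at least $1/2$. It follows that, with probability at least $1/3$, at least a quarter of these $y$ satisfy this inequality.

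By \eqref{eq:close}, all but $O(A^{2/3})$ of those $y$ also have $|\Delta U(y)|\ge0.05/\sqrt\lambda$ and $U(y)\le3$. For each of them, $N(y)\gtrsim\lambda$ and
\[
|\theta_{\hat f}(y)-\theta_G(y)|=\theta_G(y)\Big|\frac{U(y+1)^2}{U(y)^2}-1\Big|\ge\theta_G(y)\frac{|\Delta U(y)|}{U(y)}\gtrsim\frac A{\sqrt\lambda}.
\]
Thus, with probability at least $1/4$, we have $\sum N(y)e(y)\gtrsim A\cdot\lambda\cdot A^2/\lambda=A^3$. On the same event, $nH^2(\hat f,g)\gtrsim\lambda\sum_J(U-1)^2\gtrsim A$.
\end{proof}

\subsubsection{Proof of parts (b) and (c)}

Take $\eps=A^{-p}$, and let $E$ be the set of even integers in $[A/4,A/2]$. For $\sigma\in\{\pm1\}^E$, put
\[
\phi_\sigma=g+c_1A^{-p-1-s/2}\sum_{y\in E}\sigma_y\big(1_{\{y+1\}}-1_{\{y\}}\big).
\]
This is a probability mass function with $g/2\le\phi_\sigma\le2g$, and it lies in $\cF$ by Lemma~\ref{lem:box}. Also $H^2(\phi_\sigma,g)\lesssim A^{-p-s}$. For $y\in E$, the value $\theta_{\phi_\sigma}(y)$ depends only on $\sigma_y$, and
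\begin{equation}\label{eq:sep}
\sigma_y\big(\theta_{\phi_\sigma}(y)-\theta_G(y)\big)\asymp A^{1-s/2}.
\end{equation}

\emph{Part (b).} Let $A=\lceil\delta_n^{-1/(p+s)}\rceil$, and fix one $\phi=\phi_\sigma$. Let $\tilde f$ be the marginal fitted by the NPMLE. By Theorem~\ref{thm:density}, it is stable and its Hellinger risk over $\cG_p$ is at most some $\delta'=\tilde O(\delta_n)$. Define $\hat f=\phi$ if $H^2(\tilde f,g)\le4\delta'$ and $\phi$ satisfies \eqref{eq:stable}. Otherwise let $\hat f=\tilde f$.

This estimator is stable and takes values in $\cF$. It always satisfies $H^2(\hat f,\tilde f)=\tilde O(\delta_n)$, so its Hellinger risk over $\cG_p$ is $\tilde O(\delta_n)$. Under $G_{A,\eps}$, the condition $H^2(\tilde f,g)\le4\delta'$ holds with probability at least $3/4$. The sequence $\phi$ violates \eqref{eq:stable} with probability $O(n^{-2})$, and $N(E)\gtrsim n\eps$ with probability $1-o(1)$. By \eqref{eq:sep}, the regret is $\gtrsim nA^{2-p-s}\asymp n\delta_n^{1-2/(p+s)}$.

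\emph{Part (c).} Let $A=\lceil n^{1/(p+s+1)}\rceil$. All $\phi_\sigma$ belong to $\cF^*$. Changing one sign of $\sigma$ changes $\phi_\sigma$ by $O(A^{-p-1-s})=O(1/n)$ in $\chi^2$-divergence. Every $\phi_\sigma$ is $\gtrsim A^{-p-1}$ on $E$. By \eqref{eq:sep} and Assouad's lemma \cite[Theorem 2.12]{Tsy09}, the quantity in (c) is $\gtrsim n\cdot A\cdot A^{-p-1}\cdot A^{2-s}\asymp A^3$. \qed

\subsection{Proof of Theorem~\ref{thm:erm}}

Write $\vartheta=\hat\theta^{\mathsf{ERM}}$, viewed as a function on $[0,\max_iY_i]$. Put $B(y)=(y+1)N(y+1)$. In this subsection $a$ and $b$ denote arbitrary integers, and $B[a,b]$ and $N[a,b]$ are sums over $[a,b]$.

Monotonicity is preserved if we slightly lower $\vartheta$ on an initial segment of a level set, or slightly raise it on a final segment. Adding up the resulting optimality conditions shows that a level set $[a_*,b_*]$ with value $t$ satisfies
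\begin{equation}\label{eq:kkt}
B[a_*,b]\ge tN[a_*,b]\quad(b\ge a_*),\qquad B[a,b_*]\le tN[a,b_*]\quad(a\le b_*).
\end{equation}
In particular $\vartheta\ge0$ at observed points. We also use the telescoping identity, valid for every real $t$,
\begin{equation}\label{eq:telescope}
B[a,b]-tN[a,b]=(b+1)N(b+1)-aN(a)+\sum_{z=a}^b(z-t)N(z).
\end{equation}

\subsubsection{Proof of upper bound}

\emph{A deterministic bound.} Let $y$ be observed, and put $h=\lceil\sqrt{y+1}\log n\rceil$. By \eqref{eq:kkt}, and \eqref{eq:telescope} with $t=b$ and $t=a$ respectively,
\[
a-\frac{aN(a)}{N[a+1,y]}\le\vartheta(y)\le b+\frac{(b+1)N(b+1)}{N[y,b]}\qquad(a<y\le b).
\]
The product of $1+N(b+1)/N[y,b]$ over $y\le b<y+h$ telescopes and is at most $n$. So one of these $b$ has $N(b+1)/N[y,b]\le2(\log n)/h$. If $y\ge h$, the same argument finds $a\in[y-h,y)$ with $N(a)/N[a+1,y]\le2(\log n)/h$. If $y<h$, we use $\vartheta(y)\ge0$. In all cases,
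\begin{equation}\label{eq:ermcrude}
|\vartheta(y)-y|\lesssim\sqrt{y+1}\log n.
\end{equation}
Thus Lemma~\ref{lem:reduce} applies.

\emph{The noise on an interval.} Let $\tilde N=N-ng$ and $X[a,b]=B[a,b]-\sum_{z=a}^b\theta_G(z)N(z)$. Since $\E X[a,b]=0$, \eqref{eq:telescope} gives
\[
X[a,b]=(b+1)\tilde N(b+1)-a\tilde N(a)+\sum_{z=a}^b(z-\theta_G(z))\tilde N(z).
\]
By Lemma~\ref{lem:rule}, the weights in the sum are $\tilde O(\sqrt{b+1})$ wherever $g(z)\ge e^{-L}$. On $\Omega$, the other points add $O(1)$. By Bernstein's inequality, there is an event $\Omega'\subset\Omega$ of probability $1-O(n^{-10})$ on which, for all $a\le b<4n$ and with $\mu=ng([a,b])$,
\begin{equation}\label{eq:X}
|X[a,b]|\lessapprox(b+1)\big(\sqrt{ng(a)}+\sqrt{ng(b+1)}+1\big)+\sqrt{(b+1)\mu}.
\end{equation}

\emph{The error at one point.} Work on $\Omega'$. Fix an observed $y\le n$ with $\lambda=ng(y)\ge L^2$, and put
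\[
x=\sqrt{y+1}\,\lambda^{-1/4},\qquad h=1\vee\lfloor x/L^2\rfloor.
\]
Let $a'$ and $b'$ be the first and last observed points of the level set $[a_*,b_*]$ that contains $y$. By \eqref{eq:ermcrude}, they are within $O(\sqrt{y+1}\,L+L^2)$ of $y$. Put $a''=a_*\vee(a'-1)$. Discarding unobserved points in \eqref{eq:kkt} gives
\[
\frac{B[y-h+1,b']}{N[y-h+1,b']}\le\vartheta(y)\le\frac{B[a'',y+h-1]}{N[a'',y+h-1]}.
\]
Let $[a,b]$ be either of these intervals. It contains $y$, has at least $h$ points, and has $b+1\lessapprox y+1$. We claim that
\[
\mu\gtrsim h\lambda,\qquad ng(a)+ng(b+1)\lessapprox\mu/h+1.
\]
For $h=1$, this follows from the bound $g(b+1)\lesssim g(b)\log(e/g(b))$, a consequence of Lemma~\ref{lem:rule}. For $h\ge2$, we have $y\gtrsim L^4$ and $[a,b+1]\subset[y/2,2y]$, and $h$ is smaller than the length of every block in this range. The claim then follows from Lemma~\ref{lem:block}.

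Also $N[a,b]\gtrsim\mu$, because $\mu\ge L^2$. So \eqref{eq:X} yields
\[
\frac{|X[a,b]|}{N[a,b]}\lessapprox\frac{y+1}{\sqrt{h\mu}}\lesssim\frac{x^2}h.
\]
The rule $\theta_G$ is nondecreasing. If $h\ge2$ and $|z-y|\le h$, then Lemmas~\ref{lem:rule} and~\ref{lem:block} give
\[
\Delta\theta_G(z)=\mathrm{Var}(\theta\mid Y=z)/\theta_G(z)\lesssim L.
\]
Therefore $|\vartheta(y)-\theta_G(y)|\lessapprox(h-1)+x^2/h\lessapprox x\wedge x^2$, and so
\[
N(y)e(y)\lessapprox\min\big\{(y+1)\sqrt{ng(y)},\ (y+1)^2\big\}.
\]
When $ng(y)<L^2$, we have instead $N(y)e(y)\lessapprox y+1$.

\emph{Summation.} Apply Lemma~\ref{lem:reduce} with $t=n^{1/(p+1)}$. Its remainder is $\tilde O(n^{2/(p+1)})$. By the Cauchy--Schwarz inequality, the points $y\le t$ with $y+1\in[T,2T]$ contribute
\[
\lessapprox T^2+\min\big\{\sqrt n\,T^{(3-p)/2},\ T^3\big\}.
\]
For $p\le3$ this is $O(n^{2/(p+1)})$. For $p>3$ it is $O(n^{3/(p+3)})$. Summing over dyadic $T$ proves the upper bound.

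\subsubsection{Proof of lower bound}

Take $G=G_{A,\eps}$ with $\eps=A^{-p}$, and put $\lambda=nA^{-p-1}$. We choose $A$ so that either $\lambda\asymp L^{10}$ or $\lambda\asymp A^2/L^{20}$. In both cases $A$ is polynomial in $n$, and
\[
h=\lfloor\sqrt A\,\lambda^{-1/4}/L\rfloor\gtrsim L^4.
\]
We will show that the regret is $\gtrsim\lambda Ah^2\asymp A^2\sqrt\lambda/L^2$. The two choices of $A$ then give $\tilde\Omega(n^{2/(p+1)})$ and $\tilde\Omega(n^{3/(p+3)})$.

Let $K=[A/8,5A/8]$. By \eqref{eq:flat}, $\theta_G(y)=y+1+o(1)$ on $K$. Changing the law of the sample by $o(1)$ in total variation, we may assume that $g=\eps/A$ exactly on $K$, with the difference absorbed by $g(0)$. The counts in $K$ are then exchangeable. Let $\Omega_0$ be the event that $|N(y)-\lambda|\le2\sqrt{\lambda L}$ on $K$ and $N(0)\le ng(0)+\sqrt{nL}$. It has probability $1-o(1)$.

Suppose $\Omega_0$ holds and $\vartheta(a-1)<\vartheta(a)$ for some $a\in(A/4,A/2]$. Then either $\vartheta(a-1)\le a$ or $\vartheta(a)\ge a$. By \eqref{eq:kkt}, and \eqref{eq:telescope} with $t=a$, the inequality
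\[
aN(a)\le aN(z)+4\lambda h^2
\]
holds for all $z\in[a-h,a)$ in the first case, and for all $z\in(a,a+h]$ in the second. Put $j=\lceil17\sqrt\lambda/L^2\rceil$. Then $N(a)-j$ is strictly smaller than all $h$ neighboring counts on one side of $a$.

Now move $j$ observations from cell $a$ to cell $0$. This is an injective map on count vectors. On $\Omega_0$, the multinomial probability of the original vector, divided by that of its image, is
\[
\prod_{i=0}^{j-1}\frac\lambda{N(a)-i}\cdot\frac{N(0)+i+1}{ng(0)}\le\exp\big(Cj\sqrt{L/\lambda}\big)=O(1).
\]
In the image, the count at $a$ is the strict minimum of $h+1$ exchangeable counts, on one side or the other. That event has probability at most $2/(h+1)$. Hence $\Prob(\Omega_0,\ \vartheta\text{ jumps at }a)\lesssim1/h$.

By Markov's inequality, with probability at least $1/2$, the event $\Omega_0$ holds and $\vartheta$ has $O(A/h)$ constant pieces on $[A/4,A/2]$. A piece with $l$ points contributes at least $(l^3-l)/12$ to $\sum_y(\vartheta(y)-y-1)^2$. By convexity, this sum is $\gtrsim Ah^2$. Since $N(y)\ge\lambda/2$ on $K$, the regret \eqref{eq:regret} is $\gtrsim\lambda Ah^2$. \qed

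\end{document}
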